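\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,numberlike=thm]{lem}
\declaretheorem[name=Definition,numberlike=thm,style=definition]{defi}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nbh}{\mathcal{N}}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bdMV}{\partial_{\mathrm{MV}}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}

\title[Short proofs for secondary index invariants]{Short proofs of the product formula and the partitioned manifold theorem for secondary index invariants}
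\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80 (Primary) 53C20 (Secondary)}

\begin{document}

\begin{abstract}
We give short proofs of Zeidler's external product formula and of his partitioned manifold index theorem for the secondary invariant of a metric which has uniformly positive scalar curvature outside a subset. Each theorem follows from one explicit homotopy.

For the product formula, the homotopy slides a spectral cut-off from the product to the first factor. No curvature assumption on the product metric is needed. For the partitioned manifold theorem, the homotopy is a line segment of bounded perturbations of a Dirac operator, which computes the Mayer--Vietoris boundary directly. Both proofs are equivariant and hold in every dimension, in real and complex $K$-theory, without cocompactness or bounded geometry.
\end{abstract}

\maketitle

\section{Introduction}

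Consider a complete Riemannian spin manifold $(X,g)$ of dimension $n$ on which a countable discrete group $\Gamma$ acts freely and properly, preserving the metric and the spin structure. We call this a \emph{spin $\Gamma$-manifold}. The functional calculus $f\mapsto f(D_X/t)$, $t\geq1$, of its Clifford-linear Dirac operator defines a class $\Ind_L^\Gamma(D_X)$ in the $K$-theory of Yu's localization algebra~\cite{Yu97}. If $g$ has uniformly positive scalar curvature (``upsc'') outside a closed invariant subset $Z$, then the part of $D_X$ with small spectrum is concentrated near $Z$~\cite{Roe16}. Zeidler~\cite{Zei16} used this to lift $\Ind_L^\Gamma(D_X)$ to a \emph{partial secondary invariant}
\[
 \Ind^\Gamma_{L,Z}(D_X)\in K_n\bigl(C^*_{L,Z}(X)^\Gamma\bigr).
\]
For $Z=\emptyset$ this is the higher $\rho$-invariant of $g$. The central theorem of~\cite{Zei16} is a product formula for these invariants, and its principal consequence is a partitioned manifold index theorem. We simplify the proofs of both.

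Product formulas for $\rho$-invariants were obtained by Siegel~\cite{Sie12} with Kasparov cycles, by Xie--Yu~\cite{XY14} with localization algebras, and by Zenobi~\cite{Zen16} with adiabatic groupoids. The shortest proof we know is Zeidler's, which uses Trout's picture of $K$-theory~\cite{Tro00}. It identifies the functional calculus on a product in terms of the comultiplication $\triangle$ of the graded algebra $\cS=C_0(\R)$. It then moves a cut-off $\psi\colon\cS\to\cS(-a,a)$ past $\triangle$ in three steps: $\triangle$ maps $\cS(-a,a)$ into its tensor square, the inclusion of this square in $\cS\ot\cS$ is a homotopy equivalence, and hence $\triangle\psi\simeq(\psi\ot\psi)\triangle$. We keep Zeidler's framework and the identification of the functional calculus, and replace the three steps by one formula.

The partitioned manifold theorem for $\rho$-invariants goes back to Piazza--Schick~\cite{PS14}. Their proof and Zeidler's follow Higson~\cite{Hig91}: one treats the cylinder and then exchanges the two halves of the manifold for half-cylinders, one at a time. Bunke~\cite{Bun18} recovers secondary index theorems within coarse homotopy theory from the suspension theorem and the relative index theorem of Bunke--Engel~\cite{BE17}. Lyko~\cite{Lyk26} proves a related boundary formula in even dimensions by reduction to a cylinder. For the primary index and non-compact hypersurfaces, see~\cite{BL24,EW25,HdK25,HW26}.

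\subsection*{Main results}
The following contains \cite[Theorem~4.14]{Zei16}, where it is assumed in addition that $g_1\oplus g_2$ has upsc outside $Z$.

\begin{restatable*}{thm}{thmProduct}\label{thm:product}
Let $(X_i,g_i)$ be a spin $\Gamma_i$-manifold, $i=1,2$, and let $g_1$ have upsc outside a closed invariant subset $Z_1$. Put $X=X_1\times X_2$ and $Z=Z_1\times X_2$. Then the partial secondary invariant of $X$ relative to $Z$ is defined, and
\[
 \Ind_{L,Z}^{\Gamma_1\times\Gamma_2}(D_X)=\Ind^{\Gamma_1}_{L,Z_1}(D_{X_1})\boxtimes\Ind_L^{\Gamma_2}(D_{X_2}).
\]
\end{restatable*}

The idea is to choose cut-offs $\psi_s$ which form a semigroup. Let $\varphi_i$ be the functional calculus on $X_i$ and let $*$ denote the product of $K$-theory cycles. The two sides of the formula are then the end points of the path
\[
 \bigl((\varphi_1\psi_s)*\varphi_2\bigr)\psi_{r-s},\qquad 0\leq s\leq r.
\]
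This path stays in the required ideal because the heat operator of a product is a tensor product. The argument consists of Lemma~\ref{lem:slide} and Section~\ref{sec:productproof}.

The second result is \cite[Theorem~5.15]{Zei16}. Its terminology is recalled in Section~\ref{sec:partitioned}.

\begin{restatable*}{thm}{thmPartitioned}\label{thm:partitioned}
Let $W=W_+\cup W_-$ be a spin $\Gamma$-manifold of dimension $n+1$ which is partitioned by $X$. Suppose that $W$ has upsc outside a closed invariant subset $Z$ which is admissible with respect to $W_+$. Then
\[
 \bdMV\Ind^\Gamma_{L,Z}(D_W)=\Ind^\Gamma_{L,Z\cap X}(D_X)\in K_n\bigl(C^*_{L,Z\cap X}(X)^\Gamma\bigr).
\]
\end{restatable*}

A boundary map is computed by lifting a loop to a path, and we write such a lift down. It is a line segment which starts at an invertible operator and ends at an operator whose part with small spectrum is exactly that of $D_X$. This replaces the computation with asymptotic morphisms, the suspension isomorphism, the comparison of quotient algebras and the two applications of the swapping lemma in \cite[5.4, 5.5, 5.17, 5.18]{Zei16}. The applications in \cite[Section~6]{Zei16}, including the delocalized APS-index theorem, can then be derived as they are there.

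The ingredients of the lift have earlier sources. Callias-type operators are used for partitioned manifolds in~\cite{Hig91,HdK25,HW26}. The end point is the domain wall of Jackiw--Rebbi~\cite{JR76}, which was applied to APS-index theory in~\cite{FFM20}. The starting point uses the device of regluing two manifolds by a rotation, familiar from the relative index theorem~\cite{Bun95}.

We use without proof the basic theory of Dirac operators and of graded $K$-theory, and the identifications of $K$-groups which are needed to state the theorems. These are recalled where they occur.

\section{Prerequisites}

\subsection{Graded $K$-theory and the external product}
We follow~\cite{Tro00,HG04}. All $C^*$-algebras, ideals and homomorphisms are Real and graded. For the complex case, forget the Real structures. Tensor products are maximal, so $I\ot B$ is an ideal in $A\ot B$ whenever $I$ is an ideal in $A$.

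Let $\cS$ be $C_0(\R)$, graded by parity, and let $\cS(-a,a)$ be the ideal of functions which vanish outside $(-a,a)$. A homomorphism $\varphi\colon\cS\to A$ has a class $[\varphi]\in K_0(A)$ which depends only on its homotopy class. We identify $K_n(A)$ with $K_0(A\ot\Cl_n)$, where the generators of the Clifford algebra $\Cl_n$ have square $-1$.

The comultiplication $\triangle\colon\cS\to\cS\ot\cS$ is characterized as follows: for each $k$, the image of $\triangle f$ in $C[-k,k]\ot C[-k,k]$ is $f(x\ot1+1\ot x)$. The external product is
\[
 [\varphi_1]\times[\varphi_2]=[\varphi_1*\varphi_2],\qquad \varphi_1*\varphi_2:=(\varphi_1\ot\varphi_2)\triangle .
\]
Since $x\ot1$ and $1\ot x$ anticommute,
\begin{equation}\label{eq:heat}
 (\varphi_1*\varphi_2)(\eu^{-x^2})=\varphi_1(\eu^{-x^2})\ot\varphi_2(\eu^{-x^2}).
\end{equation}
If $\varphi_i$ is the functional calculus of an odd self-adjoint operator $T_i$, and $T$ is a self-adjoint extension of $T_1\ot1+1\ot T_2$, then
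\begin{equation}\label{eq:sum}
 (\varphi_1*\varphi_2)(f)\quad\text{acts as}\quad f(T).
\end{equation}
Indeed, on the tensor product of the spectral subspaces $\{|T_i|\leq k\}$ all three operators are bounded, and \eqref{eq:sum} is the definition of $\triangle$. The union of these subspaces is dense.

\subsection{A semigroup of cut-offs}
For $s\geq0$ define $\psi_s\colon\cS\to\cS$ by
\[
 (\psi_sf)(x)=f\Bigl(\frac{x}{1-s|x|}\Bigr)\quad\text{if } s|x|<1,\qquad (\psi_sf)(x)=0\quad\text{otherwise}.
\]
The substitution keeps the sign of $x$ and subtracts $s$ from $1/|x|$, stopping at zero. Hence $\psi_sf$ is continuous in $s$, and, with $1/0=\infty$,
\[
 \psi_0=\mathrm{id},\qquad \psi_s\psi_{s'}=\psi_{s+s'},\qquad \psi_s(\cS)=\cS(-1/s,1/s).
\]

\begin{lem}\label{lem:slide}
Let $\varphi_1\colon\cS\to A$ and $\varphi_2\colon\cS\to B$ be homomorphisms, and suppose that $\varphi_1\psi_r$ takes values in an ideal $I\subseteq A$. Then the homotopy
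\[
 H_s=\bigl((\varphi_1\psi_s)*\varphi_2\bigr)\psi_{r-s},\qquad 0\leq s\leq r,
\]
takes values in $I\ot B$. In particular,
\[
 [(\varphi_1*\varphi_2)\psi_r]=[\varphi_1\psi_r]\times[\varphi_2]\in K_0(I\ot B).
\]
\end{lem}

\begin{proof}
Let $\phi$ be any homomorphism from $\cS$ to an algebra with an ideal $J$. Then $\phi^{-1}(J)$ consists of the functions vanishing on some closed set $\Sigma\subseteq\R$, and $\|\phi(f)+J\|=\sup_\Sigma|f|$. Therefore
\begin{equation}\label{eq:gap}
 \phi\psi_a(\cS)\subseteq J\iff\|\phi(\eu^{-x^2})+J\|\leq\eu^{-1/a^2},
\end{equation}
as both sides say that $\Sigma$ misses $(-1/a,1/a)$.

Take $a=r-s$. Since $\varphi_1\psi_s\psi_a=\varphi_1\psi_r$, the inequality in \eqref{eq:gap} holds for $\varphi_1\psi_s$ and $I$. By \eqref{eq:heat} and $\|\varphi_2(\eu^{-x^2})\|\leq1$, it also holds for $(\varphi_1\psi_s)*\varphi_2$ and $I\ot B$. Thus $H_s(\cS)\subseteq I\ot B$. The last assertion is $[H_0]=[H_r]$.
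\end{proof}

\section{Localization algebras}

We recall the notation of \cite[Section~3]{Zei16}. Let $(Y,d)$ be a proper metric space with a free, proper and isometric $\Gamma$-action. From now on we drop $\Gamma$ from the notation. The letters $F$ and $Z$ denote closed invariant subsets, and $\nbh_R(F)$ is the $R$-neighborhood of $F$. Fix an ample $Y$-module, that is, a non-degenerate covariant representation of $C_0(Y)$ in which no non-zero function acts compactly. The $K$-groups below do not depend on this choice.

The \emph{Roe algebra} $C^*(Y)$ is the closure of the invariant, locally compact operators of finite propagation. Those which are supported in $\nbh_R(F)\times\nbh_R(F)$ for some $R$ generate the ideal $C^*(F\subset Y)$. The \emph{localization algebra} $C^*_L(Y)$ is the closure of the bounded, uniformly continuous functions $L\colon[1,\infty)\to C^*(Y)$ whose propagation is finite and tends to zero. Those for which $L(t)$ is supported in $\nbh_{R(t)}(F)\times\nbh_{R(t)}(F)$, with $R(t)\to0$, generate the ideal $C_L^*(F\subset Y)$. Put
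\[
 C^*_{L,Z}(F\subset Y)=\{L\in C^*_L(F\subset Y)\mid L(1)\in C^*(Z\subset Y)\},
\]
and write $C^*_{L,Z}(Y)$ if $F=Y$. Tensoring the module with a Clifford algebra tensors each of these algebras with it. We omit this factor when we name the target of a homomorphism.

For two spaces, the formula $\mathrm t(L_1\ot L_2)(t)=L_1(t)\ot L_2(t)$ defines a homomorphism $C_L^*(Y_1)\ot C_L^*(Y_2)\to C_L^*(Y_1\times Y_2)$. Supports multiply, so it restricts to
\begin{equation}\label{eq:t}
 \mathrm t\colon C^*_{L,Z_1}(Y_1)\ot C^*_L(Y_2)\to C^*_{L,Z_1\times Y_2}(Y_1\times Y_2).
\end{equation}
By definition, $\xi_1\boxtimes\xi_2=\mathrm t_*(\xi_1\times\xi_2)$.

\section{Secondary invariants and the product formula}

\subsection{Partial secondary invariants}
Let $X$ be an $n$-dimensional spin $\Gamma$-manifold. Its $\Cl_n$-linear Dirac operator $D_X$ is essentially self-adjoint on compactly supported smooth spinors. By ellipticity and finite propagation speed \cite[Chapter~10]{HR00}, there is a homomorphism
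\[
 \varphi_X\colon\cS\to C^*_L(X),\qquad \varphi_X(f)(t)=f(D_X/t).
\]
Its class is $\Ind_L(D_X)$.

\begin{defi}\label{def:index}
If $\varphi_X\psi_r$ takes values in $C^*_{L,Z}(X)$ for some $r>0$, put
\[
 \Ind_{L,Z}(D_X)=[\varphi_X\psi_r]\in K_n(C^*_{L,Z}(X)).
\]
\end{defi}

Increasing $r$ is a homotopy in this ideal, so the class does not depend on $r$. If $\scal\geq4/r^2$ outside $Z$, then $f(D_X)\in C^*(Z\subset X)$ for $f\in\cS(-1/r,1/r)$, so the class is defined. This is Roe's lemma~\cite{Roe16}; a proof is included in Lemma~\ref{lem:support} below. In this case we have recovered \cite[Definition~4.5]{Zei16}, which permits any cut-off $\cS\to\cS(-1/r,1/r)$ that is homotopic to the identity of $\cS$.

\subsection{The product formula}\label{sec:productproof}
The $L^2$-spinors on $X_1\times X_2$ are the graded tensor product of those on the factors, and $D_{X_1\times X_2}$ extends $D_{X_1}\ot1+1\ot D_{X_2}$.

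\thmProduct

\begin{proof}
By \eqref{eq:sum}, $\varphi_X=\mathrm t\circ(\varphi_{X_1}*\varphi_{X_2})$. Choose $r$ such that $\varphi_{X_1}\psi_r$ takes values in $C^*_{L,Z_1}(X_1)$. By Lemma~\ref{lem:slide} and \eqref{eq:t}, $\varphi_X\psi_r$ takes values in $C^*_{L,Z}(X)$, and its class there is $\mathrm t_*([\varphi_{X_1}\psi_r]\times[\varphi_{X_2}])$.
\end{proof}

\section{Boundary maps and partitioned manifolds}

\subsection{The Mayer--Vietoris boundary map}\label{sec:MV}
Let $Y=Y_+\cup Y_-$ be a cover by closed invariant subsets. Put $X=Y_+\cap Y_-$ and $Z_\pm=Z\cap Y_\pm$. Suppose that there are functions $c_1,c_2$, with $c_1(R)\to0$ as $R\to0$, such that for all $R>0$
\begin{align}
 \nbh_R(Y_+)\cap\nbh_R(Y_-)&\subseteq\nbh_{c_1(R)}(X),\label{eq:excisive}\\
 \nbh_R(Z_+)\cap\nbh_R(X)&\subseteq\nbh_{c_2(R)}(Z\cap X).\label{eq:admissible}
\end{align}
Consider the ideals
\begin{gather*}
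 A=C^*_{L,Z}(Y),\qquad I_\pm=C^*_{L,Z_\pm}(Y_\pm\subset Y),\\
 J=C^*_{L,Z\cap X}(X\subset Y),\qquad E=C^*_L(Y_-\subset Y).
\end{gather*}
As in~\cite{HRY93}, they satisfy
\begin{equation}\label{eq:ideals}
 I_++I_-=A,\qquad I_+\cap I_-=I_+\cap E=J.
\end{equation}
To see the first equality, let $L\in A$. Cutting with characteristic functions shows that $C^*(Z\subset Y)$ is the sum of the ideals $C^*(Z_\pm\subset Y)$. So $L'(t)=\max(0,2-t)L(1)$ lies in $I_++I_-$. The rest $L-L'$ vanishes at $t=1$ and is split by the characteristic function of $Y_+$. For the second, note that $J\subseteq I_\pm$ and $I_-\subseteq E$, and that the intersection of two ideals is their product. Taking supports of products, \eqref{eq:excisive} gives $I_+\cap E\subseteq C^*_L(X\subset Y)$, and then \eqref{eq:admissible} gives the condition at $t=1$.

We recall the definition of $\bdMV$. Let $e$ be the last generator of $\Cl_{n+1}$, and adjoin an odd self-adjoint generator $\varepsilon$ with $\varepsilon^2=1$. This gives $\Cl_n\ot\Cl_{1,1}$, where $\Cl_{1,1}$ is the algebra of $2\times2$ matrices generated by $e$ and $\varepsilon$. The Bott class is represented by $\beta(f)=(s\mapsto f(s\varepsilon))$, $s\in\R$. For $\xi\in K_{n+1}(A)$, the product $\xi\times[\beta]$ is thus represented by a loop of homomorphisms into $A$, based at zero. Project this loop to $A/I_-=I_+/J$, lift it to a path in $I_+$ starting at zero, and take the class of the end point, which lies in $J$. This is $\bdMV\xi$, after two standard identifications.

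First, $\Cl_{1,1}$ is removed by the $K$-theory isomorphism $a\mapsto a\ot q$, where $q$ is the even rank one projection
\[
 q=\tfrac12(1-e\varepsilon).
\]
This is the sign convention of~\cite{Zei16}, in which $\Ind_L(D_\R)$ has boundary $+1$. Second, conjugation by a family of isometries \emph{covering} $X\subseteq Y$ induces an isomorphism
\begin{equation}\label{eq:subspace}
 K_n(C^*_{L,Z\cap X}(X))\cong K_n(J),
\end{equation}
which is independent of the family; see \cite{Yu97,QR10} and \cite[Section~3.2]{Zei16}. A covering family is a uniformly continuous family of even, equivariant, Clifford-linear isometries from the $X$-module to the $Y$-module whose propagation is finite and tends to zero.

\begin{lem}\label{lem:lift}
Let $\xi\times[\beta]$ be represented by a loop $\lambda_s\colon\cS\to A$ which vanishes for $|s|\geq m$. Let $\gamma_s\colon\cS\to I_+$, $|s|\leq m$, be a path with $\gamma_{-m}=0$ and $\gamma_s\equiv\lambda_s$ modulo $E$. Then $\bdMV\xi=[\gamma_m]$.
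\end{lem}

\begin{proof}
By \eqref{eq:ideals}, the map $A/I_-=I_+/J\to C^*_L(Y)/E$ is injective. So $\gamma$ is a lift as in the definition.
\end{proof}

\subsection{A support estimate}\label{sec:support}
Let $M_0\subseteq Y$ be a closed invariant subset which is a manifold with a complete invariant Riemannian metric. We write $\dist$ for the Riemannian distance and assume that $d\leq\omega(\dist)$ on each component, where $\omega$ is non-decreasing and $\omega(R)\to0$ as $R\to0$. Let $M$ be a spin $\Gamma$-manifold with a proper, equivariant, $1$-Lipschitz map $p\colon M\to M_0$. Functions on $Y$ act on the spinors of $M$ through $p$. Consider
\[
 B(t)=D_M/t+P(t),
\]
where $P$ is a bounded, uniformly continuous family of odd, real, self-adjoint, invariant, Clifford-linear operators commuting with these functions. Then $P$ is a multiplier of $C_L^*(Y)$. For $k>\|P\|$, the Neumann series expresses $(B\pm\iu k)^{-1}$ in terms of $P$ and $(D_M/t\pm\iu k)^{-1}$. Since $(x\pm\iu k)^{-1}$ generate $\cS$, we get a homomorphism $f\mapsto f(B)$ into $C^*_L(Y)$ which depends continuously on $P$.

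Let $\eta(v)=\min(1,\max(0,v-1))$. For $F\subseteq M_0$ and $R>1$, put
\[
 \chi_{F,R}(t)=\eta\bigl(t\dist(\,\cdot\,,F)/R\bigr).
\]
This function is $t/R$-Lipschitz, so it preserves the domain of $B(t)$, and its commutator with $B(t)$ has norm at most $1/R$. It is uniformly continuous in $t$ and equals $1$ at distance $\geq 2R/t$ from $F$. Hence $(1-\chi_{F,R})f(B)\in C^*_L(F\subset Y)$.

\begin{lem}\label{lem:support}
Let $f\in\cS(-m,m)$. Consider the condition
\begin{equation}\label{eq:lower}
 \|B(t)u\|\geq m\|u\|\quad\text{for all }u\in C_c^\infty\text{ with }\dist(p(\supp u),F)>1/t.
\end{equation}
If it holds for all $t$, then $f(B)\in C^*_L(F\subset Y)$. If it holds for $t=1$, then $f(B(1))\in C^*(F\subset Y)$.
\end{lem}

\begin{proof}
We use an estimate of Davis--Kahan type~\cite{DK70}. We may assume that $\|f\|\leq1$ and $\supp f\subseteq[-a,a]$ with $a<m$. Fix $t$ as in \eqref{eq:lower} and write $\chi=\chi_{F,R}(t)$ and $B=B(t)$. By approximation, \eqref{eq:lower} applies to $\chi u$ for every $u$ in the domain of $B$. Thus
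\[
 m\|\chi f(B)\|\leq\|B\chi f(B)\|\leq\|\chi f(B)B\|+\frac1R\leq a\|\chi f(B)\|+\frac1R .
\]
So $\|\chi f(B)\|\leq1/((m-a)R)$. Hence $(1-\chi)f(B)\to f(B)$ as $R\to\infty$, uniformly in such $t$.
\end{proof}

For $P=0$, the lemma and the Schr\"odinger--Lichnerowicz formula give Roe's lemma.

\subsection{The domain wall}
Let $X$ be a spin $\Gamma$-manifold and let $C=X\times\R$, with coordinate $\tau$ on $\R$. After adjoining $\varepsilon$, the spinors on $C$ are the graded tensor product of those on $X$ with $L^2(\R,\Cl_{1,1})$, and $D_C=D_X\ot1+1\ot e\partial_\tau$. For $m>0$ define isometries
\[
 V_tu=u\otimes v_t,\qquad v_t(\tau)=\sqrt{mt}\,\eu^{-mt|\tau|}.
\]

\begin{lem}\label{lem:wall}
For $f\in\cS(-m,m)$,
\[
 f\bigl(D_C/t+m\sgn(\tau)\varepsilon\bigr)=V_t\,f(D_X/t)\,V_t^*\ot q .
\]
\end{lem}

\begin{proof}
The operator is $D_X/t\ot1+1\ot Q$, where $Q=e\partial_\tau/t+m\sgn(\tau)\varepsilon$. Put $b=\partial_\tau/t+m\sgn(\tau)$, with domain $H^1(\R)$. Then $Q=e(bq-b^*(1-q))$, and so $Q^2=b^*b\,q+bb^*(1-q)$. Integration by parts gives
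\[
 \|b^*u\|^2=t^{-2}\|u'\|^2+m^2\|u\|^2+2mt^{-1}|u(0)|^2 .
\]
Hence $bb^*\geq m^2$, and therefore $b^*b\geq m^2$ on the complement of $\ker b$. This kernel is spanned by $v_t$. So the range of $V_tV_t^*\ot q$ is the kernel of $1\ot Q$. On it the operator acts as $D_X/t$. On its complement the square $D_X^2/t^2\ot1+1\ot Q^2$ is at least $m^2$.
\end{proof}

\subsection{Partitioned manifolds}\label{sec:partitioned}
A spin $\Gamma$-manifold $(W,h)$ is \emph{partitioned by} $(X,g)$ if it is the union of two invariant submanifolds $W_\pm$ which meet in their common boundary $X$, and $h=g\oplus d\tau^2$ on a collar $X\times(-\delta,\delta)$. We take $\tau\geq0$ on $W_+$.

As in~\cite{Zei16}, the algebras may be formed with any proper invariant distance $d$ for which the identity $(W,\dist)\to(W,d)$ is uniformly continuous and coarse. We give $X$ the restricted distance. The cover is understood to satisfy \eqref{eq:excisive}. This is the condition under which $\bdMV$ is defined, and it is automatic for $d=\dist$. The subset $Z$ is \emph{admissible with respect to $W_+$} if it satisfies \eqref{eq:admissible} and is a product on the collar. We only use \eqref{eq:admissible}.

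\thmPartitioned

\begin{proof}
Choose $m>0$ with $\scal_h\geq16m^2$ outside $Z$, and put $\psi=\psi_{1/m}$. Because of the collar, also $\scal_g\geq16m^2$ outside $Z\cap X$. By Lemma~\ref{lem:slide} and \eqref{eq:sum}, the class $\Ind_{L,Z}(D_W)\times[\beta]$ is represented by
\[
 \lambda_s(f)=(\psi f)(D_W/t+s\varepsilon).
\]
This vanishes for $|s|\geq m$, since $(D_W/t+s\varepsilon)^2\geq s^2$. We construct a path $\gamma$ as in Lemma~\ref{lem:lift}.

\smallskip
\emph{The space.} Attach the half-cylinder $N=X\times(-\infty,0]$ to $W=W\times\{0\}$, and put
\[
 Y=W\cup N\subseteq W\times\R,\qquad Y_+=W_+,\qquad Y_-=W_-\cup N .
\]
We use the sum of the distances on $W$ and $\R$. The projection $Y\to W$ is $1$-Lipschitz, maps $Y_-$ to $W_-$, and moves the points of $\nbh_R(W)$ by at most $R$. So \eqref{eq:excisive} and \eqref{eq:admissible} hold in $Y$. By naturality we may compute $\bdMV$ in $Y$, and we use the notation of Section~\ref{sec:MV}.

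Let $M_0=N\cup W_+$, with the product metric on $N$, and let $M=M_0\sqcup C$. These are spin $\Gamma$-manifolds. Define $p\colon M\to M_0$ as the identity on $M_0$ and by $p(y,\tau)=(y,-|\tau|)$ on $C$. Collapsing $N$ onto $X$ does not increase the lengths of paths, so we are in the setting of Section~\ref{sec:support}. As $Y$-module we take the $L^2$-spinors on $W_-\sqcup M$. It contains the spinors on $W$ and on $M$, and we extend bounded operators on these summands by zero.

\smallskip
\emph{The path.} The manifold $M$ contains two copies of $N$, the first in $M_0$ and the second in $C$. Real $2\times2$ matrices act on the pairs of spinors over these copies. Choose a smooth function $\alpha\colon\R\to\R$ which is $0$ near $(-\infty,-1]$ and $\pi/2$ near $[0,\infty)$. Over $N$, put
\[
 j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U_t=\exp(\alpha(t\tau)j).
\]
Define two self-adjoint involutions by the following table.
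\[
\begin{array}{c|ccc}
 &\text{the two copies of }N& W_+& X\times(0,\infty)\subset C\\ \hline
 \mu_+&\diag(1,-1)&1&1\\
 \mu_-&U_t\diag(1,-1)U_t^{-1}&-1&1
\end{array}
\]
Near $\tau=0$ we have $U_t\diag(1,-1)U_t^{-1}=\diag(-1,1)$, so $\mu_-$ is smooth. For $|s|\leq m$, put $\kappa=(m-s)/(2m)\in[0,1]$ and
\begin{equation}\label{eq:path}
 B_s(t)=\underbrace{D_M/t-\kappa\,\alpha'(t\tau)\,ej}_{=:\,D_s(t)}\;+\;m\bigl(\kappa\mu_-+(1-\kappa)\mu_+\bigr)\varepsilon .
\end{equation}
The terms added to $D_M/t$ are bounded, have bounded $t$-derivative, and commute with functions on $Y$. So $\gamma_s(f)=(\psi f)(B_s)$ is a continuous path of homomorphisms into $C^*_L(Y)$. Observe that
\begin{equation}\label{eq:gauge}
 D_s(t)=G\,(D_M/t)\,G^{-1}\text{ over }N,\qquad G=\exp(\kappa\alpha(t\tau)j),
\end{equation}
and that $D_s(t)=D_M/t$ near $\tau=0$ and off the two copies of $N$.

\smallskip
\emph{The path starts at zero.} For $s=-m$ we have $G=U_t$. By \eqref{eq:gauge}, $\mu_-$ commutes with $D_{-m}$, so $\mu_-\varepsilon$ anticommutes with it. Hence $B_{-m}^2=D_{-m}^2+m^2$ and $\gamma_{-m}=0$.

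\smallskip
\emph{The path lies in $I_+$.} The points of $M$ whose image has distance $>1/t$ from $W_+$ form three half-cylinders. On each of them $B_s(t)=D_M/t\pm m\varepsilon$. So \eqref{eq:lower} holds for $F=W_+$ and all $t$, and Lemma~\ref{lem:support} gives $\gamma_s(f)\in C^*_L(W_+\subset Y)$.

Next let $F=Z_+\cup\bigl((Z\cap X)\times(-\infty,0]\bigr)$. Outside $p^{-1}(F)$, the scalar curvature of $M$ is at least $16m^2$. It is the same on both copies of $N$. So by \eqref{eq:gauge}, $D_s(1)$ satisfies the Schr\"odinger--Lichnerowicz formula for the metric connection $\nabla-\kappa\alpha'(\tau)j\,d\tau$. For $u\in C_c^\infty$ supported outside $p^{-1}(F)$, it follows that
\[
 \|B_s(1)u\|\geq\|D_s(1)u\|-m\|u\|\geq2m\|u\|-m\|u\|=m\|u\|.
\]
By Lemma~\ref{lem:support}, $\gamma_s(f)(1)$ lies in $C^*(F\subset Y)\cap C^*(W_+\subset Y)$. This intersection is $C^*(Z_+\subset Y)$, because $\nbh_R(F)\cap\nbh_R(W_+)\subseteq\nbh_{2R}(Z_+)$. Thus $\gamma_s(f)\in I_+$.

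\smallskip
\emph{The path lifts $\lambda$.} On $W_+$, the operator $B_s$ agrees with $B'=D_W/t+s\varepsilon$. The function $\chi=\chi_{N,R}$ is supported in the interior of $W_+$, and we extend it by zero to $Y$. Then $B_s\chi-\chi B'$ is Clifford multiplication by $d\chi/t$. So
\[
 \chi(B'+\iu)^{-1}-(B_s+\iu)^{-1}\chi=(B_s+\iu)^{-1}(B_s\chi-\chi B')(B'+\iu)^{-1}
\]
has norm at most $1/R$. Multiplication by $1-\chi$ maps $C^*_L(Y)$ into $E$. Hence the two resolvents differ by at most $1/R$ modulo $E$, for every $R>1$. As $(x+\iu)^{-1}$ generates $\cS$, we obtain $\gamma_s\equiv\lambda_s$ modulo $E$.

\smallskip
\emph{The end point.} Lemma~\ref{lem:lift} now gives $\bdMV\Ind_{L,Z}(D_W)=[\gamma_m]$. By \eqref{eq:path},
\[
 B_m(t)=(D_{M_0}/t+m\varepsilon)\oplus(D_C/t+m\sgn(\tau)\varepsilon).
\]
The square of the first summand is at least $m^2$. So Lemma~\ref{lem:wall} yields
\[
 \gamma_m(f)(t)=V_t\,(\psi f)(D_X/t)\,V_t^*\ot q .
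\]
For $R\geq1$, restrict $v_t$ to $|\tau|\leq R/t$ and normalize it. The resulting isometries $V_t^R$ cover the inclusion $X\subseteq Y$. Since $v_t$ is a unitary dilation of $v_1$, they depend continuously on $R\in[1,\infty]$, uniformly in $t$, with $V_t^\infty=V_t$. This is a homotopy in $J$, and it identifies $[\gamma_m]$ under \eqref{eq:subspace} with $[\varphi_X\psi]=\Ind_{L,Z\cap X}(D_X)$.
\end{proof}

\end{document}
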